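\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{exam}[lem]{Example}

\newcommand{\s}{\sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\CM}{\mathbb{CM}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\GL}{GL}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}\hskip10pt}{\hfill$\Box$\par\vskip 3mm}

\begin{document}

\begin{center}
{\bf\large Regular Cayley Maps of Elementary Abelian $p$-groups:\\ A Short Proof of the Classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Du, Yu and Luo classified the regular Cayley maps of $\ZZ_p^n$, starting from a structure theorem for the skew-product groups of $\ZZ_p^n$. We give a short self-contained proof that does not use this theorem. The translation subgroup of the automorphism group is written down directly: it is the derived subgroup when $p$ is odd, and is generated by the arc-reversing involutions when $p=2$. The unbalanced maps, the number of maps and their genera are then read off from the rings $\bF_p[x]/(f)$.
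\end{abstract}

\section{Introduction}
By a {\it map} we mean a 2-cell embedding of a finite connected simple graph in a closed oriented surface. It is determined by its {\it rotation}, the cyclic order of the arcs leaving each vertex. Isomorphisms and automorphisms of maps are graph isomorphisms that respect the rotations. An automorphism fixing an arc is trivial, and a map is {\it regular} if its automorphism group is transitive on arcs. See \cite{JSi,RSJ} for background.

\vskip 3mm
Let $S=S^{-1}$ be a generating set of a finite group $G$ with $1\notin S$, and let $\rho$ be a cyclic permutation of $S$. The {\it Cayley map} $\CM=\Cay(G,S,\rho)$ has vertex set $G$, arcs $(g,gs)$ for $g\in G$ and $s\in S$, and rotation $(g,gs)\mapsto(g,g\rho(s))$. Left multiplication makes $G$ a vertex-regular subgroup of $\Aut(\CM)$. Conversely, a map is a Cayley map of each of its vertex-regular groups of automorphisms. The map is {\it balanced} for $G$ if $\rho(s^{-1})=\rho(s)^{-1}$ for all $s\in S$. For a regular Cayley map this amounts to $G$ being normal in $\Aut(\CM)$; see \cite{SS}.

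\vskip 3mm
Regular Cayley maps are often studied through the skew-morphisms of Jajcay and \v{S}ir\'a\v{n} \cite{JS}. They have been classified for cyclic groups by Conder and Tucker \cite{CT}, for dihedral groups by Kov\'acs and Kwon \cite{KK}, and for elementary abelian groups by Du, Yu and Luo \cite{DYL}. The proof in \cite{DYL}, which is the only one we know of, rests on the description of all skew-product groups of $\ZZ_p^n$ in \cite[Theorem 1.1]{DLYZ}. That description is obtained from It\^o's theorem by a Sylow reduction and an induction; its Sylow part was recently extended to abelian $p$-groups by He \cite{He}. In \cite{DYL} one of its cases is then excluded, and a normal vertex-regular subgroup is found from an action on a projective line.

\vskip 3mm
Our purpose is to prove the five theorems of \cite{DYL} without any of these steps, apart from It\^o's theorem, whose short proof is included. Throughout, $p$ is a prime and $n\ge1$. We begin with the automorphism group.

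\begin{theorem}\label{main1}
Let $\CM$ be a regular Cayley map of $G\cong\ZZ_p^n$, and let $\la\s\ra$ be a vertex stabiliser in $X=\Aut(\CM)$, of order $d=kp^m$ with $p\nmid k$. Then $X=(G\rtimes\la\s^k\ra)\rtimes\la\s^{p^m}\ra$. Furthermore, $X$ has a normal vertex-regular subgroup $T\cong\ZZ_p^n$, and either $T=G$, or $n\ge2$ and $T\cap G\cong\ZZ_p^{n-1}$.
\end{theorem}

Thus $X=T\rtimes\la\s\ra$ is a group of affine transformations of the vector space $T$. We write $\MM(X;\s,\ell)$ for the regular map in which $\s$ is the one-step rotation about a vertex and $\ell$ reverses an arc at that vertex.

\vskip 3mm
{\it Let ${\bf M}(n,p)$ contain one element from each conjugacy class of those $\s\in\GL(n,p)$ for which the minimal polynomial has degree $n$ and $-I\in\la\s\ra$. Let ${\bf M}_1(n,p)$ consist of the $\s\in{\bf M}(n,p)$ for which $p\mid o(\s)$ and $\s^{o(\s)/p}$ fixes a hyperplane pointwise. Let $M(n,p)$ and $M_1(n,p)$ be the corresponding sets of minimal polynomials.}

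\begin{theorem}\label{main2}
Up to isomorphism, the regular Cayley maps of $\ZZ_p^n$ are exactly the maps $\MM(T\rtimes\la\s\ra;\,\s,\,t(-I))$ with $\s\in{\bf M}(n,p)$. Here $T=\bF_p^n$, $t$ is any vector for which $t,\s t,\dots,\s^{n-1}t$ is a basis, and $t(-I)$ is the transformation $v\mapsto t-v$. The isomorphism class does not depend on $t$, and distinct $\s\in{\bf M}(n,p)$ give nonisomorphic maps.
\end{theorem}

\begin{theorem}\label{main3}
The sets $M(n,p)$ and $M_1(n,p)$ are as described in Lemma~\ref{Mnp}. The map belonging to $\s\in{\bf M}(n,p)$ has a vertex-regular group of automorphisms $G\cong\ZZ_p^n$ with $T\cap G\cong\ZZ_p^{n-1}$ if and only if $p$ is odd and $\s\in{\bf M}_1(n,p)$.
\end{theorem}

\begin{theorem}\label{main4}
The number of regular Cayley maps of $\ZZ_p^n$, up to isomorphism, is given by Lemma~\ref{count}.
\end{theorem}

\begin{theorem}\label{main5}
The genus of each of these maps is given by Lemma~\ref{genus}.
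\end{theorem}

Some remarks on the origin of the ideas are in order.

\vskip 3mm
(1) Applying It\^o's theorem to $X=G\la\s\ra$ and working with the derived subgroup $X'$ is the method of Conder, Jajcay and Tucker \cite{CJT1} and of Conder and Tucker \cite{CT}. Lemma~\ref{odd} belongs to that method and is not claimed as new. The first step of Lemma~\ref{elem} is an easy analogue of a theorem of Conder and Isaacs \cite{CI}, which we do not need.

\vskip 3mm
(2) The normality of $G$ for $p=2$ is known \cite{CJT2}. For maps it also follows from \cite{SS}, because a Cayley map whose generators are involutions is balanced. The description of balanced regular Cayley maps of abelian groups by quotients of polynomial rings appears in Chen \cite[Section 2]{Ch}.

\vskip 3mm
(3) What shortens the proof is the order of the argument. We define $T$ from the map alone, and only afterwards locate $G$ inside the affine group $T\rtimes\la\s\ra$. One formula, Eq.~(\ref{power}), then shows that $T$ is elementary abelian and also constructs the unbalanced maps. Since $T$ is canonical, the isomorphism problem needs no separate work.

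\vskip 3mm
Section 2 collects the preliminaries, and Sections 3--7 prove Theorems \ref{main1}--\ref{main5} in turn. We use the following notation.

\vskip 3mm
{\it
$o(g)$: the order of a group element $g$;

$I$: the identity transformation (so $-I=I$ when $p=2$);

$[e]_2$: the exponent of $2$ in the positive integer $e$;

$u^v=v^{-1}uv$ and $[u,v]=u^{-1}v^{-1}uv$;

$R_f$: the ring $\bF_p[x]/(f)$.}

\vskip 3mm
\noindent Permutations are composed from right to left. Roots of polynomials are taken in an algebraic closure of $\bF_p$.

\section{Preliminary Results}
We use only the basic dictionary between regular maps and groups \cite{JSi}. Let $X$ be the automorphism group of a regular map of valency $d$. As the graph is simple, $X$ is faithful on vertices. The stabiliser of a base vertex $v_0$ is $C=\la\s\ra\cong\ZZ_d$, where $\s$ moves each arc at $v_0$ to the next one. If $\ell$ is the involution reversing an arc at $v_0$, then $X=\la\s,\ell\ra$ by connectivity, and every face has length $o(\s\ell)$. Two maps $\MM(X;\s,\ell)$ and $\MM(X_1;\s_1,\ell_1)$ are isomorphic precisely when some group isomorphism $X\to X_1$ takes $(\s,\ell)$ to $(\s_1,\ell_1)$.

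\vskip 3mm
Suppose that $T$ is an abelian normal subgroup of $X$ that is transitive on vertices. A transitive abelian permutation group is regular, so $X=T\rtimes C$. Write $T$ additively and identify the vertex $t(v_0)$ with $t\in T$. Then each $c\in C$ acts on vertices as the automorphism $t\mapsto ctc^{-1}$ of $T$, and $X$ consists of the transformations
$$v\mapsto cv+a\qquad(c\in C,\ a\in T).$$
We call $c$ the {\it linear part} of such a transformation.

\begin{prop}[It\^o \cite{Ito}]\label{ito}
If a group $X$ is the product $AB$ of two abelian subgroups, then $X'$ is abelian.
\end{prop}
\begin{proof}
This is It\^o's argument. Let $a,a_1\in A$ and $b,b_1\in B$. As $X=AB=BA$, we may write $a^{b_1}=b_2a_2$ and $b^{a_1}=a_3b_3$ with $a_2,a_3\in A$ and $b_2,b_3\in B$. Since $A$ and $B$ are abelian,
$$[a,b]^{a_1}=[a,a_3b_3]=[a,b_3],\qquad [a,b]^{b_1}=[b_2a_2,b]=[a_2,b].$$
So the subgroup $[A,B]$ generated by all $[a,b]$ is normal, and hence equals $X'$. The same formulas give $[a,b]^{a_1b_1}=[a_2,b_3]=[a,b]^{b_1a_1}$. Thus $[a,b]$ commutes with $a_1b_1a_1^{-1}b_1^{-1}=[a_1^{-1},b_1^{-1}]$, and $[A,B]$ is abelian.
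\end{proof}

We also record a standard fact about polynomials.

\begin{prop}\label{order}
Let $f\in\bF_p[x]$ be nonconstant with $f(0)\ne0$, and let $x$ have multiplicative order $kp^m$ in $R_f$, where $p\nmid k$. Then $k$ is the least common multiple of the orders of the roots of $f$, and $p^m$ is the least power of $p$ that is at least the multiplicity of every root.
\end{prop}
\begin{proof}
If $p\nmid r$ and $q$ is a power of $p$, then $x^{rq}-1=(x^r-1)^q$, and $x^r-1$ has simple roots. So $f\mid x^{rq}-1$ if and only if each root $\alpha$ of $f$ satisfies $\alpha^r=1$ and has multiplicity at most $q$.
\end{proof}

\section{The Structure of $\Aut(\CM)$}
Let $\CM=\Cay(G,S,\rho)=\MM(X;\s,\ell)$ be a regular Cayley map of $G\cong\ZZ_p^n$. Let $C=\la\s\ra$, of order $d=kp^m$ with $p\nmid k$. Then $X=GC$ and $G\cap C=1$. Define a normal subgroup of $X$, without reference to $G$, by
\begin{equation}\label{defT}
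T=\begin{cases}
\text{the normal closure of }\ell, & p=2,\\
X', & p\text{ odd}.
\end{cases}
\end{equation}

\begin{lem}\label{even}
If $p=2$, then $T=G$.
\end{lem}
\begin{proof}
Left multiplication by $s\in S$ interchanges $g$ and $gs$, and no other automorphism reverses the arc $(g,gs)$. So $S$ is the set of all automorphisms that reverse some arc. By arc-transitivity this is the conjugacy class of $\ell$, whence $T=\la S\ra=G$.
\end{proof}

\begin{lem}\label{odd}
If $p$ is odd, then $T$ is abelian and vertex-regular.
\end{lem}
\begin{proof}
By Proposition~\ref{ito}, $T$ is abelian. The subgroup $TC$ contains $X'$, so it is normal, and $X/TC$ is generated by the image of $\ell$. Its order is therefore at most $2$, and it divides the odd number $|X:C|=p^n$. Hence $X=TC$, so $T$ is transitive and thus regular.
\end{proof}

In both cases $|T|=p^n$ and $X=T\rtimes C$, and we use the affine notation of Section 2. When $p\mid d$, put $z=\s^{d/p}$.

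\begin{lem}\label{elem}
Suppose that $G\ne T$, and put $H=G\cap T$. Then $p$ is odd, $p\mid d$, $|T:H|=p$, and $H$ is the set of fixed points of $z$. Moreover, $T\cong\ZZ_p^n$ and $\s^k$ normalises $G$.
\end{lem}
\begin{proof}
By Lemma~\ref{even}, $p$ is odd. Taking linear parts embeds the nontrivial elementary abelian group $G/H$ in the cyclic group $C$. Hence $|T:H|=|G:H|=p$, $p\mid d$, and
$$G=\la H,g\ra,\quad\text{where }g(v)=zv+a\text{ for some }a\in T.$$
Here $a\notin H$, since otherwise $z\in G\cap C$. As $g$ commutes with $H$, the element $z$ fixes $H$ pointwise. As $z\ne I$ and $H$ is maximal in $T$, it fixes nothing else. In particular, $H$ is $C$-invariant.

The $p$-elements $z$ and $\s^k$ act trivially on $T/H\cong\ZZ_p$. So $b=za-a$ lies in $H$, we have $z^ia=a+ib$, and
\begin{equation}\label{power}
g^i(0)=a+za+\dots+z^{i-1}a=ia+\binom i2b\qquad(i\ge1).
\end{equation}
Take $i=p$. Since $g^p=1$, $pb=0$ and $p\mid\binom p2$, we get $pa=0$. Thus $T=\la H,a\ra$ is elementary abelian.

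Finally, $\s^kg\s^{-k}$ is the transformation $v\mapsto zv+\s^ka$. It lies in $Hg$ because $\s^ka\in a+H$. Hence $\s^k$ normalises $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Whether or not $G=T$, we now know that $T\cong\ZZ_p^n$ and that $\s^k$ normalises $G$. So $G\rtimes\la\s^k\ra$ is a Sylow $p$-subgroup of $X$. It must equal the normal Sylow $p$-subgroup $T\la\s^k\ra$, which has the complement $\la\s^{p^m}\ra$. If $G\ne T$, then $T\cap G\cong\ZZ_p^{n-1}$ by Lemma~\ref{elem}, and $n\ge2$ because $z\in\GL(n,p)$ has order $p$.
\end{proof}

\section{The Classification}
Let $\s\in\GL(n,p)$ have minimal polynomial $f$ of degree $n$. By linear algebra there is a vector $t$ for which $t,\s t,\dots,\s^{n-1}t$ is a basis. For any such $t$, the linear bijection
\begin{equation}\label{coord}
R_f\longrightarrow\bF_p^n,\qquad u(x)\longmapsto u(\s)t,
\end{equation}
takes $1$ to $t$ and turns multiplication by $x$ into $\s$. So $f$ determines the pair $(\s,t)$ up to a change of basis. Consequently ${\bf M}(n,p)$ is in bijection with $M(n,p)$, and
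$$M(n,p)=\{f\text{ monic of degree }n:\ f\mid x^h+1\text{ for some }h\ge1\}.$$

For $f\in M(n,p)$, the group of units $S=\la x\ra$ contains $-1$ and spans $R_f$. We may therefore form the Cayley map
$$\MM_f=\Cay\bigl((R_f,+),\,S,\,s\mapsto xs\bigr).$$

\begin{lem}\label{exist}
The map $\MM_f$ is regular. Its automorphism group is $R_f\rtimes\la x\ra$, with $\s(v)=xv$ and $\ell(v)=1-v$, and the subgroup {\rm(\ref{defT})} is the group $R_f$ of translations.
\end{lem}
\begin{proof}
The transformations $v\mapsto cv+a$, with $c\in S$ and $a\in R_f$, preserve the graph and the rotation and are transitive on arcs. So they form the whole automorphism group $X$. The stated $\s$ and $\ell$ are those belonging to the arc $(0,1)$. For $p=2$ the last claim is Lemma~\ref{even}. For odd $p$ we have $X'\le R_f$, with equality by Lemma~\ref{odd}.
\end{proof}

\begin{lem}\label{form}
In the setting of Section 3, $\ell=t(-I)$, where $-I\in\la\s\ra$ and $t,\s t,\dots,\s^{n-1}t$ is a basis of $T$.
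\end{lem}
\begin{proof}
Write $\ell(v)=cv+t$ with $c\in C$. From $\ell^2(0)=0$ we get $ct=-t$. Let $W$ be the span of the vectors $\s^it$. The group $W\rtimes C$ contains $\s$ and $\ell$, so $W=T$, and by the Cayley--Hamilton theorem the first $n$ of these vectors form a basis. Since $c\s^it=\s^ict=-\s^it$ for all $i$, we have $c=-I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{exist} and (\ref{coord}), each map listed in the theorem is a regular Cayley map isomorphic to $\MM_f$, where $f$ is the minimal polynomial of $\s$, for every allowed choice of $t$. By Lemma~\ref{form}, every regular Cayley map of $\ZZ_p^n$ occurs. Finally, $T$ is defined by (\ref{defT}) from $X$ and $\ell$ alone. So the minimal polynomial of $\s$ on $T$ is an isomorphism invariant of the map, and for $\MM_f$ it is $f$.
\end{proof}

\section{The Sets $M(n,p)$ and $M_1(n,p)$}
From now on we work in $R_f$, where $\s$ is multiplication by $x$ and has order $d=kp^m$.

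\begin{lem}\label{Mnp}
Let $f\in\bF_p[x]$ be monic of degree $n$ with $f(0)\ne0$.
\begin{enumerate}
\item[\rm(1)] If $p=2$, then $f\in M(n,p)$. If $p$ is odd, then $f\in M(n,p)$ if and only if there is a $j\ge1$ such that $[o(\alpha)]_2=j$ for every root $\alpha$ of $f$.
\item[\rm(2)] Let $f\in M(n,p)$. Then $f\in M_1(n,p)$ if and only if, for some power $q\ge1$ of $p$, one root of $f$ has multiplicity $q+1$ and all the others have multiplicity at most $q$. In that case $q=p^{m-1}$, and the exceptional root lies in $\bF_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $p=2$, then $f\mid x^d+1$. Let $p$ be odd. If $f\mid x^h+1$, then the order of each root divides $2h$ but not $h$, so $j=[h]_2+1$ works. Conversely, if $j$ exists, then $[k]_2=j$ by Proposition~\ref{order}. Hence $\alpha^{k/2}=-1$ for every root $\alpha$, and $f$ divides $(x^{k/2}+1)^{p^m}=x^{d/2}+1$.

(2) Either condition forces $m\ge1$, and the second forces $q=p^{m-1}$, by Proposition~\ref{order}. So assume $m\ge1$ and put $q=p^{m-1}$. Then $z-I$ is multiplication by $(x^k-1)^q$. Its rank is
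$$n-\deg\gcd\bigl(f,(x^k-1)^q\bigr)=\sum_\alpha\max\{0,\mu_\alpha-q\},$$
where $\alpha$ runs over the distinct roots of $f$ and $\mu_\alpha$ is the multiplicity. This equals $1$ exactly under the stated condition. Conjugate roots have equal multiplicities, so the exceptional root lies in $\bF_p$.
\end{proof}

Part (2) is the criterion of \cite[Lemma 5.2]{DYL}. The condition on the other multiplicities printed in \cite[Lemma 5.4]{DYL} should be read as this bound by $p^{m-1}$.

\vskip 3mm
\begin{proof}[Proof of Theorem~\ref{main3}]
Only the last assertion remains, and its ``only if'' part is in Lemma~\ref{elem}. Conversely, let $p$ be odd and let $z$ fix a hyperplane $H$ pointwise. Choose $a\in T\setminus H$ and put $g(v)=zv+a$. Then $g$ commutes with the translations by $H$. Again $z$ is trivial on $T/H$, so (\ref{power}) holds with $b=za-a\in H$. It gives $g^p(0)=0$, hence $g^p=1$, and it gives $g^i(0)\in ia+H$. Thus $G=H\times\la g\ra\cong\ZZ_p^n$ is transitive, hence regular, and $G\cap T=H$.
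\end{proof}

These are exactly the unbalanced cases. Indeed, if $p$ is odd and $G$ is normal in $X$, then $X/G$ is cyclic, so $G$ contains $X'=T$ and equals it.

\section{The Number of Maps}
Let $p$ be odd. For $i,j\ge1$, let $a_{ij}$ be the number of monic irreducible polynomials over $\bF_p$ of degree $i$ whose roots $\alpha$ are nonzero and satisfy $[o(\alpha)]_2=j$. Let $I_{ij}$ be the set of divisors $e$ of $p^i-1$ such that $[e]_2=j$ and $p$ has multiplicative order $i$ modulo $e$.

\begin{lem}\label{count}
We have $|M(n,2)|=2^{n-1}$. For odd $p$,
$$a_{ij}=\frac1i\sum_{e\in I_{ij}}\varphi(e)\qquad\text{and}\qquad|M(n,p)|=\sum_{j\ge1}n_j,$$
where $n_j$ is the number of solutions in nonnegative integers $k_{ir}$ of
$$\sum_{i=1}^n i\sum_{r=1}^{a_{ij}}k_{ir}=n.$$
Equivalently, $n_j$ is the coefficient of $y^n$ in $\prod_{i=1}^n(1-y^i)^{-a_{ij}}$. It vanishes for $j>\max_{i\le n}[p^i-1]_2$.
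\end{lem}
\begin{proof}
The case $p=2$ is immediate from Lemma~\ref{Mnp}(1). Let $p$ be odd. For $e$ prime to $p$ there are $\varphi(e)$ roots of unity of order $e$, and their degree over $\bF_p$ is the order of $p$ modulo $e$. Those of degree $i$ fall into conjugacy classes of size $i$, which gives $a_{ij}$. By Lemma~\ref{Mnp}(1) and unique factorisation, a member of $M(n,p)$ is specified by $j$ together with the exponents $k_{ir}$ of its irreducible factors.
\end{proof}

Together with Theorem~\ref{main2}, this proves Theorem~\ref{main4}.

\begin{exam}
{\rm For $p=3$ and $i\le3$, the nonzero values are $a_{11}=1$, $a_{22}=1$, $a_{23}=2$ and $a_{31}=4$, coming from $e=2,4,8,26$. Hence $|M(2,3)|=1+1+2=4$ and $|M(3,3)|=5$.}
\end{exam}

\section{The Genera}
The following lemma treats all primes at once and proves Theorem~\ref{main5}.

\begin{lem}\label{genus}
Let $\MM_f$ have valency $d=kp^m$, where $p\nmid k$. Put $d_0=d/2$ if $p$ is odd and $d\equiv2\pmod4$, and $d_0=d$ otherwise. The face length $\lambda$ and the genus $\gamma$ of $\MM_f$ are
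$$\lambda=\begin{cases}pd_0,&(x+1)^{p^m}\mid f,\\ d_0,&\text{otherwise},\end{cases}
\qquad\qquad\gamma=1+\frac{p^n}4\Bigl(d-2-\frac{2d}\lambda\Bigr).$$
\end{lem}
\begin{proof}
We have $\s\ell(v)=-xv+x$. The linear part $-x$ equals $x$ for $p=2$ and $x^{1+d/2}$ for odd $p$, so it has order $d_0$. Hence $(\s\ell)^{d_0}$ is the translation by $xu$, where $u=\sum_{i=0}^{d_0-1}(-x)^i$. Therefore $\lambda=d_0$ if $f\mid u$, and $\lambda=pd_0$ otherwise.

Now $f$ divides $1-(-x)^{d_0}=(x+1)u$. In this polynomial $x+1$ has multiplicity exactly $p^m$, the $p$-part of $d_0$. So $f\nmid u$ if and only if $(x+1)^{p^m}\mid f$. The genus follows from Euler's formula, as there are $p^n$ vertices, $p^nd/2$ edges and $p^nd/\lambda$ faces.
\end{proof}

For odd $p$, \cite[Lemma 7.3]{DYL} is stated in terms of the minimal polynomial $f_1$ of $\s^2$, and the two statements agree. Indeed, if $4\mid k$, then $f(-1)\ne0$ by Lemma~\ref{Mnp}(1). In any case $\s-I$ is invertible, so $\ker(\s^2-I)^i=\ker(\s+I)^i$ for all $i$. Thus the multiplicity of $x-1$ in $f_1$ is that of $x+1$ in $f$.

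\begin{exam}
{\rm The regular Cayley maps of $\ZZ_3^2$ and $\ZZ_3^3$ are listed below. The last column stands for the four irreducible cubics whose roots have order $26$.
$$\begin{array}{|c|c|c|c|c|c|}
\hline
f&(x+1)^2&x^2+1&x^2\pm x-1&(x+1)^3&\text{irreducible cubic}\\ \hline
d&6&4&8&6&26\\ \hline
\lambda&3&4&8&9&13\\ \hline
\gamma&1&1&10&19&136\\ \hline
\end{array}$$
By Theorem~\ref{main3}, only the map with $f=(x+1)^2$ is also an unbalanced Cayley map of an elementary abelian group.}
\end{exam}

\end{document}
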